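\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\E{{\mathcal E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Any two radii characterise harmonic functions on non-compact harmonic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A complete Riemannian manifold is harmonic when its volume density in normal coordinates is, about every point, a function of the radius alone. The known non-compact simply connected examples are the Euclidean spaces, the rank one symmetric spaces of non-compact type and the Damek-Ricci spaces \cite{DR}. Heber \cite{Heb} showed that this list contains all the homogeneous ones; see \cite{KP} for a survey of the general case. On a harmonic space, harmonic functions have the mean value property for spheres of every radius \cite{Wi}. This paper concerns the converse when only two radii are available.

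Delsarte and Lions \cite{De,DL} proved that a function on $\RR^d$, $d\ge2$, with the mean value property for two radii is harmonic, unless the ratio of the radii lies in a finite exceptional set. They also found that there are no exceptions for $d=3$. Whether exceptions occur in other dimensions is an old question, see \cite{Za} and, for $d=2$, \cite[Problem 2.45]{HL}. Guo, Hu and Yin \cite{GHY} recently showed, by estimating Hankel functions, that there are none for $d=2$. Versions with a condition on the radii are due to Flatto \cite{Fl} for averages over balls, to Volchkov \cite{Vo} for functions defined only in a Euclidean ball, to Berenstein and Zalcman \cite{BZ} for rank one symmetric spaces, and to Peyerimhoff and Samiou \cite{PS10} for Damek-Ricci spaces. For a general non-compact harmonic space, Peyerimhoff and Samiou \cite[Theorem 4.3]{PS} proved that two radii suffice if, given the first, the second avoids a certain countable set.

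We show that exceptional radii never occur: {\em on every non-compact simply connected harmonic space of dimension at least two, a continuous function with the mean value property for two distinct radii $r_1,r_2$ is harmonic} (Theorem \ref{thm:main}). In particular, the Delsarte-Lions exceptional set is empty for all $d\ge 2$. The restriction on the dimension is necessary, as periodic functions on $\RR$ show. The result is also local: the function need only be defined on a ball of radius $R>r_1+r_2$. On none of these spaces can the constant $r_1+r_2$ be lowered (Theorem \ref{thm:sharp}); we do not treat the case $R=r_1+r_2$. Any two radii suffice for averages over balls as well. For this variant we need to assume that there are no focal points, which is true in all known examples.

The paper is organised as follows. In Section 2 we show that the density function of a non-compact harmonic space is convex. Section 3 contains the main step (Theorem \ref{thm:mod}): for a convex, log-concave density, once the modulus of a non-constant radial eigenfunction is back at its initial value, it increases strictly from then on. In Section 4 we deduce the two radius theorem and prove its sharpness. The arguments there use division of entire functions, a standard device in the theory of mean periodic functions (see \cite{VV}), but they do not need spectral synthesis.

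\section{Density functions and radial eigenfunctions}

Throughout, $X$ is a non-compact, complete, simply connected harmonic space of dimension $n+1\ge2$, with a reference point $x_0$. It is real analytic and has no conjugate points. Let $\theta(r)$ be the density of a geodesic sphere of radius $r$. The mean curvature $p=\theta'/\theta$ of this sphere decreases to a limit $H\ge0$ as $r\to\infty$ \cite{RS}. We write $B_r(x)$ for a closed ball, $\Omega_R$ for the open ball of radius $R\in(0,\infty]$ about $x_0$, and $M_rg(x)$ for the average of $g$ over the sphere of radius $r$ about $x$.

We use the standard identities
\begin{equation}\label{eq:comm}
\Delta M_rg=M_r\Delta g=(\partial_r^2+p(r)\partial_r)M_rg,\qquad M_rM_sg=M_sM_rg,
\end{equation}
see \cite{Sz} and \cite[Section 2]{PS}. They hold at $x$ whenever $g$ is smooth near $B_r(x)$, respectively continuous near $B_{r+s}(x)$.

\begin{dfn}
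A real analytic function $\theta:(0,\infty)\to(0,\infty)$ with $\theta(0+)=0$ is an {\em admissible weight} if $p=\theta'/\theta$ satisfies
$$p>0\quad\text{and}\quad 0<-p'\le p^2 .$$
\end{dfn}

The last inequality says that $\theta$ is convex. The Jacobi tensor calculus used in the next proof is described in \cite[Section 2]{KP}.

\begin{prop}\label{prop:convex}
The density of $X$ satisfies $0<-p'\le p^2-H^2$, and is therefore admissible. If $X$ has no focal points, then also $p''\ge0$.
\end{prop}

\begin{proof}
We work in a parallel orthonormal frame of the normal bundle of a unit speed geodesic. Let $A_s(t)$ be the Jacobi tensor with $A_s(s)=0$ and $A_s'(s)=I$. For $t>s$, the shape operator $S_s=A_s'A_s^{-1}$ is symmetric with trace $p(t-s)$. The Jacobi tensor $C=\partial_sA_s$ has $C(s)=-I$ and $C'(s)=0$, so its Wronskian with $A_s$ is $A_s^*C'-A_s'^*C=I$. Hence
$$\partial_sS_s=(C'-S_sC)A_s^{-1}=(A_s^*)^{-1}A_s^{-1}.$$
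Put $K=A_0(r)^{-1}$. Taking traces and then differentiating in $r$, we get
\begin{equation}\label{eq:pprime}
-p'(r)=\tr (K^*K)>0,\qquad p''(r)=2\tr(KS_0(r)K^*).
\end{equation}
Without focal points $S_0(r)\ge0$, and so $p''\ge0$.

Let $T>0$ and $U=S_{-T}$. For a normal Jacobi field $Y$, the Riccati equation for $U$ gives
$$\langle Y'-UY,Y\rangle'=|Y'-UY|^2\ge0 .$$
We integrate this over $[0,r]$ for the field with $Y(0)=\xi$ and $Y(r)=\eta$. Writing $S^-$ for the shape operator at time $0$ of the sphere centred at time $r$, we obtain
$$\langle (S^-+U(0))\xi,\xi\rangle-2\langle K\eta,\xi\rangle+\langle (S_0(r)-U(r))\eta,\eta\rangle\ge0$$
for all $\xi,\eta$. Therefore $K_{ij}^2\le (S^-+U(0))_{ii}\,(S_0(r)-U(r))_{jj}$. Summation over $i,j$ yields
$$-p'(r)\le (p(r)+p(T))\,(p(r)-p(T+r)),$$
and it remains to let $T\to\infty$.
\end{proof}

For an admissible weight, put $V(r)=\int_0^r\theta$ and $\tau=V/\theta$. For $s<r$ we have $p(r)\theta(s)<\theta'(s)$ and $\theta(s)\theta'(s)\le\theta(s)\theta'(r)$. Integration in $s$ gives $\frac12\le p\tau<1$. Consequently $p(0+)=\infty$, and
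\begin{equation}\label{eq:tau}
\tau'=1-p\tau\in(0,\tfrac12],\qquad (\theta\tau')'=-p'\theta\tau .
\end{equation}

For $L\in\CC$, let $u_L$ be the solution of
\begin{equation}\label{eq:ode}
u''+pu'=Lu,\qquad u(0)=1,\quad u'(0)=0 .
\end{equation}
Iterating $\theta u'=L\int_0^r\theta u$ as in \cite[Proposition 2.3]{PS}, one obtains
\begin{equation}\label{eq:series}
u_L(r)=1+\sum_{k\ge1}a_k(r)L^k,\qquad 0<a_k(r)\le \frac{r^{2k}}{(2k)!}\quad (r>0).
\end{equation}
If $\theta$ is the density of $X$ and $L=-(\lambda^2+H^2/4)$, then $u_L$ is the radial eigenfunction $\varphi_\lambda$ of \cite{PS}. Its averages over balls solve an equation of the same type.

\begin{lem}\label{lem:ball}
Let $\theta$ be admissible with $p''\ge0$. Then $\tilde\theta=V^2/\theta$ is admissible, and $\psi=V^{-1}\int_0^r\theta u_L$ is the solution of \eqref{eq:ode} for the weight $\tilde\theta$.
\end{lem}

\begin{proof}
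We have $\tilde\theta\psi'=Vu_L-\int_0^r\theta u_L$, so $(\tilde\theta\psi')'=Vu_L'=L\tilde\theta\psi$. Next, $\tilde p=\tilde\theta'/\tilde\theta=(1+\tau')/\tau>0$ and $-\tau^2\tilde p'=2\tau'+p'\tau^2$. This bounded function is positive because, by \eqref{eq:tau},
$$\big(\theta(2\tau'+p'\tau^2)\big)'=\theta\tau^2(p''-pp')>0 .$$
Finally, $\tilde p'+\tilde p^2=(1+\tau'^2)/\tau^2-p'>0$.
\end{proof}

\section{The modulus of radial eigenfunctions}

In this section $\theta$ is an arbitrary admissible weight.

\begin{thm}\label{thm:mod}
Let $L\in\CC\setminus\{0\}$. At every local maximum $r_0>0$ of $|u_L|$ we have $|u_L(r_0)|<1$. Consequently, if $0<r_1<r_2$ and $|u_L(r_1)|\ge1$, then $|u_L(r_2)|>|u_L(r_1)|$.
\end{thm}

The second assertion follows from the first, since otherwise the maximum of $|u_L|$ on $[0,r_2]$ would be at least $1$ and would be attained at an interior point. We begin with an estimate for a complex valued energy.

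\begin{lem}\label{lem:energy}
Let $u$ be a constant multiple of $u_L$, and put $\E=u'^2+puu'-Lu^2$. Then $(\theta\E)'=\theta p'uu'$. If $|u|\le1$ on $[0,r]$, then
$$|\E(r)|\le|L|\tau'(r)\le |L|/2 .$$
Moreover, $\limsup_{L\to-\infty}u_L(r)^2\le\frac12$ for every $r>0$.
\end{lem}

\begin{proof}
The identity follows from \eqref{eq:ode} by differentiation. If $|u|\le1$, then $|u'|\le|L|\tau$. So $\E$ is bounded near $0$, and $\theta|\E|\le|L|\int_0^r(-p')\theta\tau=|L|\theta\tau'$ by \eqref{eq:tau}. For $L<0$, the function $u_L'^2+|L|u_L^2$ is non-increasing. Hence $|u_L|\le1$ and $(|L|-p^2/4)u_L^2\le\E\le|L|/2$.
\end{proof}

We prove Theorem \ref{thm:mod} by contradiction. For the rest of the proof, let $r_0>0$ be a local maximum of $|u_L|$ with $|u_L(r_0)|\ge1$. Put $u=u_L/|u_L(r_0)|$ and
$$w=|u|^2,\qquad e=|u'|^2,\qquad \xi+iJ=u'\bar u,\qquad b=|uu'| ,$$
with $\xi,J$ real. Then $w(0)\le w(r_0)=1$. Since $(\theta w')'=2\theta(e+w\re L)$, the case $\re L\ge0$ would give $w'>0$ everywhere. So $\re L<0$. Rescaling $r$ preserves admissibility. After a rescaling and possibly a complex conjugation, we may therefore assume that
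$$L=-1+i\beta,\qquad \beta\ge0 .$$
We write $\ell=|L|=\sqrt{1+\beta^2}$. Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:system}
w'=2\xi,\quad (\theta\xi)'=\theta(e-w),\quad (\theta J)'=\beta\theta w,\quad e'=-2pe-2\xi+2\beta J .
\end{equation}
In particular, $J\ge0$ and $w$ is not constant. At $r_0$ we have $\xi=0$ and $w''\le0$, so $e\le1$. Thus
\begin{equation}\label{eq:end}
u'(r_0)=iy\,u(r_0),\qquad y:=J(r_0)\in[0,1].
\end{equation}

\begin{lem}\label{lem:envelope}
We have $w\le1$ and $e\le1$ on $[0,r_0]$, and $\beta y>p(r_0)$.
\end{lem}

\begin{proof}
The matrix $Q=\left(\begin{smallmatrix}w&\xi\\ \xi&e\end{smallmatrix}\right)$ is positive semidefinite with determinant $J^2$. Let $m$ be the maximum over $[0,r_0]$ of its larger eigenvalue. This eigenvalue equals $1$ at $r_0$ and is at most $1$ at $0$, so $m$ is attained at some $\rho\in(0,r_0]$. On $[0,r_0]$ we have $w,e\le m$. We also have $J^2\le mw$, because the smaller eigenvalue is at most $w$. The function
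$$N=-\det(mI-Q)=m(e+w)-m^2-J^2$$
is non-positive on $[0,r_0]$ and vanishes at $\rho$. By \eqref{eq:system},
$$(\theta^2N)'=2\theta^2(\beta J-mp)(m-w).$$
By analyticity, $m-w>0$ outside a discrete subset of $(0,r_0]$. The factor $\beta J-mp$ is negative near $0$, and at each of its zeros in $(0,r_0]$ its derivative is
$$\beta^2(w-J^2/m)-mp'>0 .$$
So it has at most one such zero. Hence $\theta^2N$, which starts from $0$, decreases strictly up to this zero (or up to $r_0$, if there is none) and increases strictly afterwards. Since $N\le0$ and $N(\rho)=0$, the zero must exist and lie in $(0,r_0)$, and $\rho=r_0$. Thus $m=1$ and $\beta y>p(r_0)$.
\end{proof}

It follows that $\beta>p(r_0)$, so there is a unique $r_*\in(0,r_0)$ with $p(r_*)=\beta$. A star as a subscript will denote the value at $r_*$. We introduce the functions
$$\delta=\beta-p,\qquad t=\frac\beta p,\qquad c=-\frac{p'}{p^2}\in(0,1],$$
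$$Z=J+\beta\xi,\qquad h=|u'+(\beta+i)u|,\qquad Y=\frac{|\E|}p .$$
From \eqref{eq:system} we get $(\theta Z)'=\beta\theta e$. The function $F=u'+(\beta+i)u$ satisfies $F'=iF+\delta u'$. Therefore, on $(0,r_0]$,
\begin{equation}\label{eq:h}
0\le Z\le\beta\tau,\qquad h^2=e+2Z+\ell^2w,\qquad (h^2)'=2\delta(e+Z),\qquad |h'|\le|\delta| .
\end{equation}
Since $e+\ell^2w\ge2\ell b$ and $Z\le\ell b$, and since $\delta\le0$ on $(0,r_*]$, this implies
\begin{equation}\label{eq:b}
b\le\frac{h^2}{2\ell},\qquad Z\le\frac{h^2}4,\qquad\text{and}\qquad h\le\ell\ \text{ on }[0,r_*].
\end{equation}
The function $Y$ is locally Lipschitz on $(0,r_0]$, and Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:Y}
Y\le\frac{\ell}{2p},\qquad Y'\le p\,\big(cb-(1-c)Y\big).
\end{equation}
Here and below, differential inequalities hold almost everywhere. Finally, by \eqref{eq:end}, we have $\E/u^2=1-y^2+i(py-\beta)$ at $r_0$. Hence
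\begin{equation}\label{eq:atr0}
Y(r_0)\ge t(r_0)-y,\qquad h(r_0)^2=\beta^2+(1+y)^2 .
\end{equation}

The contradiction will come from estimating $Y_*$ and $h_*$ twice, first backwards from $r_0$ and then forwards from $0$.

\begin{lem}\label{lem:back}
We have
\begin{equation}\label{eq:back}
Y_*\ge1-y+\int_{r_*}^{r_0}\delta\qquad\text{and}\qquad Y_*+h_*\ge\sqrt{4+\beta^2}.
\end{equation}
If $\beta\le\frac23$, then $Y_*+h_*^2>2.24$.
\end{lem}

\begin{proof}
On $[r_*,r_0]$ consider $D=Y-t+1$. We have $D_*=Y_*$ and $D(r_0)\ge1-y\ge0$. As $t'=cpt$, \eqref{eq:Y} yields
$$D'\le-\delta-p\,\big(c(1-b)+(1-c)D\big).$$
Since $\delta\ge0$ and $b\le1$, we have $D'\le-p(1-c)D$. Hence $D\ge0$ on the whole interval, and then $D'\le-\delta$. This proves the first inequality in \eqref{eq:back}. By \eqref{eq:h},
\begin{equation}\label{eq:Dh}
(D+h)'\le-p\,\big(c(1-b)+(1-c)D\big)\le0 .
\end{equation}
So $D+h\ge1-y+\sqrt{\beta^2+(1+y)^2}\ge\sqrt{4+\beta^2}$ on $[r_*,r_0]$, which proves the second.

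Now let $\beta\le\frac23$. We use the variable $s=\log(\theta/\theta_*)$, for which $ds=p\,dr$. By convexity, $t=\beta\theta/\theta'\le\beta\theta/\theta'_*=\exp s$. As $\delta\,dr=(t-1)\,ds$, we obtain
$$h\le h_*+\sigma(s),\qquad \sigma(s):=\exp s-1-s .$$
We claim that $s(r_0)\ge\log2$. Otherwise Lemma \ref{lem:envelope} gives $y>1/t(r_0)>\frac12$, and hence
$$\sqrt{\beta^2+9/4}<h(r_0)\le\ell+\sigma(\log2)<\ell+0.31 .$$
This is false, because $\sqrt{\beta^2+9/4}-\ell>0.43$ for $\beta\le\frac23$.

We have $1-b\ge1-h^2/2$ by \eqref{eq:b}, and also $D\ge2-h\ge1-h^2/2$. So \eqref{eq:Dh} gives $(D+h)'\le-p(1-h^2/2)$. We use this for $s\le\log2$, and $(D+h)'\le0$ afterwards, to get
$$Y_*+h_*\ge2+\int_0^{\log2}\Big(1-\tfrac12\big(h_*+\sigma(s)\big)^2\Big)\,ds .$$
Here $\int_0^{\log2}\sigma=1-\log2-\frac12(\log 2)^2<0.067$ and $\sigma<0.307$, so that $\int_0^{\log 2}\sigma^2<0.021$. Therefore
$$Y_*+h_*^2\ge2.682-1.067\,h_*+0.653\,h_*^2\ge2.682-\frac{1.067^2}{4\cdot0.653}>2.24 .\qedhere$$
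\end{proof}

\begin{lem}\label{lem:forward}
If $\beta\le\frac23$, then $Y_*+h_*^2<2.24$.
\end{lem}

\begin{proof}
Put $\Lambda=Y+h^2$. At the point where $p=4$, we have $\Lambda\le\ell/8+\ell^2$ by \eqref{eq:b} and \eqref{eq:Y}. On $(0,r_*]$ we have $t\le1$. So \eqref{eq:h}, \eqref{eq:Y} and $c\le1$ give
\begin{equation}\label{eq:Lambda}
\Lambda'\le-\frac{p'}p\,\kappa,\qquad \kappa:=b-2(1-t)(e+Z).
\end{equation}
Using $b\le\ell/2$ and $b\le2e+w/8$, we find
\begin{equation}\label{eq:kappa1}
\kappa\le tb+(1-t)(b-2e)\le\Big(\frac\ell2-\frac18\Big)\frac\beta p+\frac18 .
\end{equation}

Suppose first that $\beta\ge\frac1{16}$. We integrate \eqref{eq:Lambda} from $p=4$ to $p=\beta$ and obtain
\begin{align*}
\Lambda_*&\le\ell^2+\frac\ell8+\Big(\frac\ell2-\frac18\Big)\Big(1-\frac\beta4\Big)+\frac18\log\frac4\beta\\
&\le\ell^2+\frac{5\ell}8-\frac18-\frac{3\beta}{32}+\frac18\log\frac4\beta .
\end{align*}
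The last expression is convex in $\beta$. It is less than $2.02$ at $\beta=\frac1{16}$ and less than $2.233$ at $\beta=\frac23$. This settles the first case.

Now let $\beta<\frac1{16}$, so that $\ell<1.002$. We improve \eqref{eq:kappa1} in the range $\beta\le p\le\frac1{16}$. From $|u'^2+u^2|^2=(e+w)^2-4J^2\ge4\xi^2$ and $u'^2+u^2=\E-puu'+i\beta u^2$ we get
$$2|\xi|\le|\E|+pb+\beta w\le p\,(Y+\ell/2+1).$$
Hence $(1+\beta)|\xi|\le2p$ as long as $\Lambda\le2.24$. Moreover, $b\le|\xi|+J\le(1+\beta)|\xi|+Z$, and $Z\le\ell^2/4\le\ell/2-1/8$. So, as long as $\Lambda\le2.24$,
\begin{equation}\label{eq:kappa2}
\kappa\le2p+(2t-1)Z\le2p+tZ\le\Big(\frac\ell2-\frac18\Big)\frac\beta p+2p .
\end{equation}
Integrating \eqref{eq:Lambda} with \eqref{eq:kappa1} for $p\ge\frac1{16}$, and with \eqref{eq:kappa2} for $p\le\frac1{16}$, we obtain
$$\Lambda\le\ell^2+\frac\ell8+\Big(\frac\ell2-\frac18\Big)+\frac18\log64+\frac18<2.16 .$$
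By continuity, $\Lambda$ cannot reach $2.24$ on the interval where $\beta\le p\le 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
For $\beta\le\frac23$, Lemmas \ref{lem:back} and \ref{lem:forward} contradict each other. For larger $\beta$ we use the bound $Y_*\le\ell/(2\beta)$ from \eqref{eq:Y}.

Let $\frac23<\beta<2$. By \eqref{eq:back} and $h_*\le\ell$,
$$\frac{\ell}{2\beta}\ge\sqrt{4+\beta^2}-\ell=\frac3{\sqrt{4+\beta^2}+\ell}.$$
Thus $6\beta\le\ell^2+\ell\sqrt{4+\beta^2}\le2\ell^2+\frac14(4+\beta^2)$. This means $(3\beta-2)(\beta-2)\ge0$, a contradiction.

Finally, let $\beta\ge2$, so that $\ell/\beta<\frac98$. At $r_0$ we have $\delta\le|\E|\le\ell\tau'$, by \eqref{eq:atr0} and Lemma \ref{lem:energy}. Multiplying by $\tau$ and using \eqref{eq:tau}, we get
$$\beta\tau\le\frac{1-\tau'}{1-\frac98\tau'}\le\frac87\qquad\text{at }r_0 .$$
Since $\tau$ is increasing, $e+Z\le\frac{15}7$ on $[0,r_0]$. Now \eqref{eq:h} and \eqref{eq:atr0} give
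$$y^2+2y=h(r_0)^2-\ell^2\le h(r_0)^2-h_*^2\le\frac{30}7\int_{r_*}^{r_0}\delta .$$
By \eqref{eq:back}, $Y_*\ge1-y+\frac7{30}(y^2+2y)$. The right-hand side is decreasing on $[0,1]$, so $Y_*\ge\frac7{10}$. This contradicts $Y_*\le\ell/(2\beta)<\frac9{16}$.
\end{proof}

The weight $r^{2\nu+1}$ is admissible for $\nu\ge0$. We thus obtain the following statement, whose case $\nu=0$ contains the main theorem of \cite{GHY}.

\begin{cor}
Let $\nu\ge0$. Every open ray from the origin in $\CC$ contains at most one point at which the entire function $\Gamma(\nu+1)(2/z)^\nu J_\nu(z)$ has modulus one.
\end{cor}

\section{Two radius theorems}

We return to the harmonic space $X$ of dimension $n+1\ge2$ and its density $\theta$.

\begin{thm}\label{thm:main}
Let $0<r_1<r_2$ and $r_1+r_2<R\le\infty$. A function $f\in C(\Omega_R)$ is harmonic if and only if
\begin{equation}\label{eq:mvp}
M_{r_j}f=f\quad\text{on }\Omega_{R-r_j},\qquad j=1,2 .
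\end{equation}
If $X$ has no focal points, the same is true with averages over balls in place of averages over spheres.
\end{thm}

To treat both cases together, we write the two averaging operators as $T_j=\int M_s\,d\mu_j(s)$. Here $\mu_j$ is the point mass at $r_j$ for spheres, and the measure $\theta(s)\,ds/V(r_j)$ on $[0,r_j]$ for balls. Put $\chi_j(L)=\int u_L(s)\,d\mu_j(s)$. By \eqref{eq:series}, $\chi_j$ is entire of order at most $\frac12$, and $1-\chi_j$ has a simple zero at $L=0$. By Proposition \ref{prop:convex} and Lemma \ref{lem:ball}, $\chi_j(L)$ is the value at $r_j$ of the solution of \eqref{eq:ode} for an admissible weight that does not depend on $j$. So Theorem \ref{thm:mod} and Lemma \ref{lem:energy} give
\begin{equation}\label{eq:chi}
\chi_1(L)=\chi_2(L)=1\ \Longrightarrow\ L=0,\qquad\quad \limsup_{L\to-\infty}|\chi_1(L)|<1 .
\end{equation}

For $\sigma>0$, let $G_L(\cdot,\sigma)$ be the solution of $\eta''+p\eta'=L\eta$ with $\eta(\sigma)=0$ and $\eta'(\sigma)=1$. For $s\ge\sigma$, iteration shows that $G_L(s,\sigma)$ is a power series in $L$ whose $k$-th coefficient lies between $0$ and $(s-\sigma)^{2k+1}/(2k+1)!$. For $L<0$ we have $|G_L|\le|L|^{-1/2}$, since $\eta'^2+|L|\eta^2$ is non-increasing. For smooth $g$, the function
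\begin{equation}\label{eq:eta}
\eta_L(s)=\int_0^sG_L(s,\sigma)\,M_\sigma g(x)\,d\sigma
\end{equation}
is the solution of $\eta''+p\eta'-L\eta=M_sg(x)$ with $\eta(0)=\eta'(0)=0$. For $g=1$ it equals $(u_L(s)-1)/L$. We define
$$P_j(L)g(x)=\int\eta_L(s)\,d\mu_j(s).$$
This is an entire function of $L$ of order at most $\frac12$. With $\|g\|=\max_{B_{r_j}(x)}|g|$, it satisfies
\begin{equation}\label{eq:Pbound}
|P_j(L)g(x)|\le\begin{cases}\|g\|\,(\chi_j(L)-1)/L,&L>0,\\ \|g\|\,r_j\,|L|^{-1/2},&L<0.\end{cases}
\end{equation}
The operator $P_j(L)$ is a superposition of the $M_\sigma$ with $\sigma\le r_j$, so it commutes with $\Delta$, $T_1$ and $T_2$. By \eqref{eq:comm}, the function $M_sg(x)-u_L(s)g(x)$ solves the above initial value problem with $g$ replaced by $(\Delta-L)g$. Hence
\begin{equation}\label{eq:P}
(\Delta-L)P_j(L)g=P_j(L)(\Delta-L)g=T_jg-\chi_j(L)g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
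Harmonic functions satisfy $T_jf=f$ by \eqref{eq:comm}. For the converse we may assume that $f$ is smooth. Indeed, convolution with a smooth radial kernel of small support commutes with $T_j$ and decreases $R$ only slightly, and locally uniform limits of harmonic functions are harmonic.

Put $g=\Delta f$, so that $T_jg=g$ on $\Omega_{R-r_j}$, and let $W(x,L)=P_1(L)g(x)$. By \eqref{eq:P}, on $\Omega_{R-r_1}$ we have
\begin{equation}\label{eq:W}
(\Delta-L)W=(1-\chi_1(L))\,g,\qquad W(\cdot,0)=T_1f-f=0 .
\end{equation}
On the non-empty ball $\Omega_{R-r_1-r_2}$ we have $T_2W=W$. Applying $P_2(L)$ to the first equation in \eqref{eq:W}, we get
\begin{equation}\label{eq:W2}
(1-\chi_2(L))\,W=(1-\chi_1(L))\,P_2(L)g\qquad\text{on }\Omega_{R-r_1-r_2}.
\end{equation}

Let $L_0\ne0$ be a zero of $1-\chi_1$ of order $m$, and expand $W=\sum_kW_k(x)(L-L_0)^k$. By \eqref{eq:chi} and \eqref{eq:W2}, the functions $W_0,\dots,W_{m-1}$ vanish on $\Omega_{R-r_1-r_2}$. By \eqref{eq:W}, $(\Delta-L_0)W_k=W_{k-1}$ for $k<m$, where $W_{-1}=0$. Eigenfunctions of $\Delta$ are real analytic, so by induction $W_0,\dots,W_{m-1}$ vanish on all of $\Omega_{R-r_1}$.

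Thus, for each $x\in\Omega_{R-r_1}$, the quotient $W(x,L)/(1-\chi_1(L))$ is entire in $L$. Its order is at most $\frac12$. By \eqref{eq:chi} and \eqref{eq:Pbound}, it tends to zero along both ends of the real axis. The Phragm\'en-Lindel\"of principle shows that it is bounded in the upper and lower half-planes, so it vanishes identically. Therefore $W=0$, and $g=0$ on $\Omega_{R-r_1}$ by \eqref{eq:W}. This finishes the proof if $R=\infty$.

For finite $R$ we still have to reach the outer shell. Fix $x\in\Omega_{R-r_1}$, and let $\eta_L$ be given by \eqref{eq:eta}. For spheres, $W(x,L)=0$ means that $\eta_L(r_1)=0$. For balls, it gives $\eta_L'(r_1)=0$, since
$$\theta(r_1)\eta_L'(r_1)=V(r_1)\big(LW(x,L)+T_1g(x)\big)=0 .$$
Hence the right-hand side of Green's formula
$$\int_0^{r_1}\theta(s)u_L(s)\,M_sg(x)\,ds=\big(\theta(\eta_L'u_L-\eta_Lu_L')\big)(r_1)$$
vanishes whenever $u_L$ is a radial Dirichlet, respectively Neumann, eigenfunction of $B_{r_1}(x)$. These eigenfunctions are complete among radial functions. So $M_sg(x)=0$ for all $s\le r_1$.

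Let $r_1<R'<R$. Let $v(x,t)$ solve the wave equation on $X$, with zero initial velocity and with smooth compactly supported initial value equal to $g$ on $\Omega_{R'}$. For $x\in\Omega_{R'-r_1}$, the spherical average of $v$ about $x$ solves the wave equation with data vanishing on $B_{r_1}(x)$. By finite propagation speed, $v=0$ on $\Omega_{R'-r_1}\times(-r_1,r_1)$.

Now let $0<\rho<R'-r_1$, $0<\gamma<1$ and $\epsilon>0$. The hypersurfaces
$$d(x_0,x)+\gamma\sqrt{t^2+\epsilon^2}=C,\qquad d(x_0,x)\ge\rho,$$
are compact and non-characteristic. For $C<\rho+\gamma r_1$, their boundaries lie in the open set where $v$ is known to vanish. By Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, the vanishing of $v$ propagates across each of them. Thus $g=0$ on $\Omega_{\rho+\gamma(r_1-\epsilon)}$. We conclude by letting $\epsilon\to0$, $\gamma\to1$, $\rho\to R'-r_1$ and $R'\to R$.
\end{proof}

Finally, we show that smaller balls do not suffice. For Euclidean spaces, examples of this kind go back to Volchkov \cite{Vo}.

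\begin{thm}\label{thm:sharp}
Let $0<r_1<r_2<R<r_1+r_2$. Then there is a function $f\in C^\infty(\Omega_R)$ which satisfies \eqref{eq:mvp} and is not harmonic.
\end{thm}

\begin{proof}
We write $L=-(\lambda^2+H^2/4)$ and regard $\chi_j=\varphi_\lambda(r_j)$ as even functions of $\lambda$. By \cite[Lemma 3.4]{PS}, we have $|\varphi_\lambda(r)|\le C\exp(r|\im\lambda|)$, locally uniformly in $r$. The function $v=\theta^{1/2}\varphi_\lambda$ solves
$$v''+\lambda^2v=\Big(\frac{n(n-2)}{4r^2}+q(r)\Big)v$$
with $q$ smooth on $[0,\infty)$. The standard comparison with Bessel's equation (see \cite[Chapter 12]{Ol}) therefore gives
$$|\chi_j|\le C|\lambda|^{-n/2}e^{r_j|\im\lambda|}\quad(|\lambda|\ge1),\qquad |\chi_j|\ge C^{-1}|\lambda|^{-n/2}e^{r_j|\im\lambda|}\quad(|\im\lambda|\ge C).$$
Choose $a$ with $n/(2r_2)<a<n/(2r_1)$, and let $\Gamma$ be the curve $\im\lambda=a\log(2+|\re\lambda|)$. Outside a large disc about $0$, we have $|\chi_1|\le\frac12$ in the closed region between $\RR$ and $\Gamma$, $|\chi_2|\le\frac12$ on $\RR$, and $|\chi_2|\ge2$ on and above $\Gamma$.

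As a transcendental entire function of $L$ of order less than one, $\chi_2-1$ has infinitely many zeros. So it has a zero $\lambda_0$ outside the disc and strictly between $\RR$ and $\Gamma$, with corresponding value $L_0\ne0$. Put $\epsilon=r_1+r_2-R$. Multiplying the Fourier transform of a suitable even test function by an even polynomial, we obtain an even entire function $\omega$ with the following properties:
\begin{itemize}
\item $|\omega(\lambda)|\le C_N(1+|\lambda|)^{-N}e^{\epsilon|\im\lambda|}$ for all $N$, and $\omega(\lambda_0)\ne0$;
\item $\omega/((\chi_1-1)(\chi_2-1))$ has no poles in the closed disc.
\end{itemize}
We define a radial function on $X$ by
$$f=\int_\Gamma\frac{\omega(\lambda)\,\varphi_\lambda}{(\chi_1-1)(\chi_2-1)}\,\lambda\,d\lambda .$$
The integrand decreases rapidly along $\Gamma$, also after any power of $\Delta$ is applied, so $f$ is smooth. By \eqref{eq:comm}, $M_{r_j}\varphi_\lambda=\chi_j\varphi_\lambda$. Hence
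$$M_{r_2}f-f=\int_\Gamma\frac{\omega\varphi_\lambda}{\chi_1-1}\,\lambda\,d\lambda,\qquad M_{r_1}f-f=\int_\Gamma\frac{\omega\varphi_\lambda}{\chi_2-1}\,\lambda\,d\lambda .$$
In the first integral we can move $\Gamma$ to $\RR$, where the integrand is odd. So this integral vanishes on $X$. The second vanishes on $\Omega_{r_2-\epsilon}=\Omega_{R-r_1}$, as we see by closing the contour in the region above $\Gamma$. Thus \eqref{eq:mvp} holds.

By \eqref{eq:P}, $P_2(L_0)\varphi_\lambda(x_0)=(\chi_2-1)/(L-L_0)$. It follows that
$$P_2(L_0)\Delta f(x_0)=\int_\Gamma\frac{L\,\omega}{(\chi_1-1)(L-L_0)}\,\lambda\,d\lambda .$$
Moving $\Gamma$ to $\RR$, we cross a single pole, at $\lambda_0$, with non-zero residue, and the integral over $\RR$ vanishes again. So the left-hand side is not zero. It depends only on the values of $\Delta f$ in $B_{r_2}(x_0)\subset\Omega_R$, and therefore $f$ is not harmonic in $\Omega_R$. The real or the imaginary part of $f$ is a real valued example.
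\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} C. A. Berenstein and L. Zalcman, {\em Pompeiu's problem on symmetric spaces}, Comment. Math. Helv. 55 (1980), 593--621.

\bibitem{DR} E. Damek and F. Ricci, {\em A class of nonsymmetric harmonic Riemannian spaces}, Bull. Amer. Math. Soc. 27 (1992), 139--142.

\bibitem{De} J. Delsarte, {\em Note sur une propri\'et\'e nouvelle des fonctions harmoniques}, C. R. Acad. Sci. Paris 246 (1958), 1358--1360.

\bibitem{DL} J. Delsarte and J.-L. Lions, {\em Moyennes g\'en\'eralis\'ees}, Comment. Math. Helv. 33 (1959), 59--69.

\bibitem{Fl} L. Flatto, {\em The converse of Gauss's theorem for harmonic functions}, J. Differential Equations 1 (1965), 483--490.

\bibitem{GHY} Y. Guo, X. Hu and J. Yin, {\em Ray uniqueness for the one-points of the Bessel function $J_0$}, arXiv:2612.11734.

\bibitem{HL} W. K. Hayman and E. F. Lingham, {\em Research Problems in Function Theory}, Fiftieth Anniversary Edition, Springer, 2019.

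\bibitem{Heb} J. Heber, {\em On harmonic and asymptotically harmonic homogeneous spaces}, Geom. Funct. Anal. 16 (2006), 869--890.

\bibitem{Ho} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KP} G. Knieper and N. Peyerimhoff, {\em Noncompact harmonic manifolds}, arXiv:1302.3841.

\bibitem{Ol} F. W. J. Olver, {\em Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{PS10} N. Peyerimhoff and E. Samiou, {\em Spherical spectral synthesis and two-radius theorems on Damek-Ricci spaces}, Ark. Mat. 48 (2010), 131--147.

\bibitem{PS} N. Peyerimhoff and E. Samiou, {\em Integral geometric properties of non-compact harmonic spaces}, arXiv:1210.3957.

\bibitem{RS} A. Ranjan and H. Shah, {\em Busemann functions in a harmonic manifold}, Geom. Dedicata 101 (2003), 167--183.

\bibitem{Sz} Z. I. Szab\'o, {\em The Lichnerowicz conjecture on harmonic manifolds}, J. Differential Geom. 31 (1990), 1--28.

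\bibitem{Vo} V. V. Volchkov, {\em The final version of the mean value theorem for harmonic functions}, Math. Notes 59 (1996), 247--252.

\bibitem{VV} V. V. Volchkov and Vit. V. Volchkov, {\em Harmonic Analysis of Mean Periodic Functions on Symmetric Spaces and the Heisenberg Group}, Springer, 2009.

\bibitem{Wi} T. J. Willmore, {\em Mean value theorems in harmonic Riemannian spaces}, J. London Math. Soc. 25 (1950), 54--57.

\bibitem{Za} L. Zalcman, {\em Offbeat integral geometry}, Amer. Math. Monthly 87 (1980), 161--175.

\end{thebibliography}

\end{document}
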